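\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\intO}{\int_{\Omega}}
\newcommand{\E}{\mathscr{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[A short proof for systems with discontinuous diffusion]
{A Short Proof of Global Existence for Mass-Controlled Systems with
Discontinuous Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fitzgibbon, Morgan, Tang and Yin proved global existence and boundedness for
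reaction-diffusion-advection systems with measurable coefficients, under mass
control and an intermediate sum condition of order $r<1+2/n$. We give a short
proof which avoids their multinomial energies. If the intermediate sums, scaled
geometrically, are taken as new unknowns $w_i$, the system becomes a small
perturbation of a diagonal one, and the energy $|w|^p+N\sum_iw_i^p$ yields every
$L^p$-bound. No compactness argument and no parabolic regularity theorem is
used. We also show by an example that the uniform-in-time bound requires the
diffusion matrices to be bounded uniformly in time, as the original proof
tacitly assumes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
Fix $n\ge1$, $m\ge2$ and a bounded domain $\Omega\subset\R^n$, and write
$Q_T=\Omega\times(0,T)$. The unknown $u=(u_1,\dots,u_m)$ is to satisfy, for
$i=1,\dots,m$,
\begin{equation}\label{Sys}
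\begin{cases}
\pa_tu_i-\na\cdot(D_i(x,t)\na u_i)+\na\cdot(B_i(x,t)u_i)=F_i(x,t,u),
 &x\in\Omega,\ t>0,\\
u_i=0,&x\in\pa\Omega,\ t>0,\\
u_i(\cdot,0)=u_{i,0},&x\in\Omega.
\end{cases}
\end{equation}
All data are measurable in $(x,t)$. The matrices $D_i$, which need not be
symmetric, and the drifts $B_i$ obey
\begin{equation}\label{coef}
D_i\xi\cdot\xi\ge\lam|\xi|^2,\qquad |B_i|\le\Gamma,\qquad
\Lambda_T:=\max_i\|D_i\|_{L^\infty(Q_T)}<\infty
\end{equation}
for all $\xi\in\R^n$ and $T>0$, with fixed $\lam,\Gamma>0$. Matrices carry the
operator norm. The hypotheses on the reactions are as follows, the inequalities
being required for all $(x,t)$ and all $u\in\R^m_+=[0,\infty)^m$:
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} $F_i$ is locally Lipschitz in $u$, uniformly on each $Q_T$;
\item\label{F2} (quasi-positivity) $F_i(x,t,u)\ge0$ whenever $u_i=0$;
\item\label{F3} (mass control) $\sum_ic_iF_i\le K_1\sum_iu_i+K_2$ for some
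$c_i>0$ and $K_1,K_2\in\R$;
\item\label{F4} (intermediate sums)
$\sum_{j\le i}a_{ij}F_j\le K_3(1+\sum_ju_j^r)$ for each $i$, where $K_3>0$ and
$A=(a_{ij})$ is lower triangular with $a_{ij}\ge0$ and $a_{ii}>0$;
\item\label{F5} (polynomial growth) $F_i\le K_4(1+\sum_ju_j^\ell)$ for each $i$,
for some $K_4,\ell>0$.
\end{enumerate}
Only $r$ will be restricted. The exponent $\ell$ is arbitrary.

\subsection{State of the art and motivation}
Quasi-positivity and mass control do not exclude blow-up \cite{PS}. For constant
diffusion coefficients, a triangular structure such as \eqref{F4} is classically
exploited by duality \cite{HMP,Mor}; see the survey \cite{Pie}. Advection and
anisotropic diffusion were included in \cite{BFPR}. These arguments rest on
maximal $L^p$-regularity and therefore need some regularity of $D_i$.

Measurable coefficients were treated by Fitzgibbon, Morgan, Tang and Yin
\cite{FMTY} by means of the energies
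\begin{equation}\label{old}
\intO\sum_{\beta_1+\dots+\beta_m=p}\frac{p!}{\beta_1!\cdots\beta_m!}
\prod_{i=1}^m\theta_i^{\beta_i^2}u_i^{\beta_i}\,dx,
\end{equation}
which descend from \cite{MX,Kou,AK,MT}. Their proof needs two multi-index
identities, the positivity of an $mn\times mn$ matrix for each multi-index, and a
recursive choice of the $\theta_i$ taken from \cite{MT}. It is completed by an
interpolation lemma from \cite{MT}, linear $L^\infty$-regularity, the
Aubin--Lions lemma and a localization in time. Later work on critical exponents
\cite{STY}, quasilinear systems \cite{YMT} and nonlocal diffusion \cite{AM}
retains \eqref{old}; a recent account of these functionals is given in
\cite[Section 1]{DA}. We know of no earlier proof for measurable coefficients
that does without them, and the purpose of this paper is to give one.

\subsection{Main results and key ideas}
Let
\[
W_T=\{z\in L^2(0,T;H^1_0(\Omega)):\ \pa_tz\in L^2(0,T;H^{-1}(\Omega))\}
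\subset C([0,T];L^2(\Omega)).
\]
The next definition is equivalent to \cite[Definition 1.1]{FMTY}, by integration
by parts in time.

\begin{definition}
A \emph{weak solution} of \eqref{Sys} on $(0,T)$ is a componentwise non-negative
$u\in W_T^m$ such that $F_i(\cdot,\cdot,u)\in L^2(Q_T)$, $u(0)=u_0$, and the
equations hold in $L^2(0,T;H^{-1}(\Omega))$. It is \emph{global} if it is a weak
solution on every $(0,T)$.
\end{definition}

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{FMTY}}]\label{main}
Let \eqref{coef} and \eqref{F1}--\eqref{F5} hold with
\[
0\le r<1+\frac2n,
\]
and let $u_0\in L^\infty(\Omega)^m$ be non-negative. Then \eqref{Sys} has exactly
one global weak solution, and it is bounded on every $Q_T$. If in addition
$\sup_T\Lambda_T<\infty$, and either $K_1<0$ or $K_1=K_2=0$, then
\begin{equation}\label{unif}
\sup_{t\ge0}\|u_i(t)\|_{L^\infty(\Omega)}<\infty,\qquad i=1,\dots,m.
\end{equation}
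\end{theorem}

\begin{remark}
Uniqueness holds among all weak solutions, bounded or not, and no regularity of
$\pa\Omega$ is needed. On the other hand, the condition
$\sup_T\Lambda_T<\infty$ for \eqref{unif} is not listed in
\cite[Theorem 1.1]{FMTY}. The abstract of that paper does speak of uniformly
bounded coefficients, and its proof uses the condition, since the $\theta_i$
depend on an upper bound for the $D_i$. Without it \eqref{unif} is false, under
either alternative on $K_1,K_2$, as the next result shows.
\end{remark}

\begin{proposition}\label{example}
Let $\Omega$ be the unit ball of $\R^4$ and $m=2$. There are data satisfying
\eqref{coef} and \eqref{F1}--\eqref{F5}, with $r=1$ and
$F_1+F_2\le-(u_1+u_2)$, and a bounded $u_0\ge0$, for which
$\|u_2(t)\|_{L^\infty(\Omega)}\to\infty$ as $t\to\infty$.
\end{proposition}

The idea of the proof of Theorem \ref{main} is to treat reaction and diffusion
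separately, with one parameter for each. For the reactions we pass to the
unknowns
\begin{equation}\label{w}
w_i=\eps^i\sum_{j\le i}a_{ij}u_j,\qquad 0<\eps\le1.
\end{equation}
By \eqref{F4}, the source of \emph{every} $w_i$ has an upper bound of order $r$.
The price is cross-diffusion, but this is strictly triangular, so the powers
$\eps^i$ make it $O(\eps)$. For the diffusion we use the energy density
\begin{equation}\label{two}
|w|^p+N\sum_iw_i^p .
\end{equation}
The first term dissipates $|w|^{p-2}|\na w|^2$, up to errors which matter only
for those $i$ where $w_i$ is comparable to $|w|$. For large $N$ the second term
absorbs these errors. The dissipation then no longer degenerates when a single
component is small, so it absorbs the cross-diffusion for small $\eps$.

The function \eqref{two} is not new. It was introduced, together with a
quadratic truncation of the powers, by Carbonaro and Dragi\v{c}evi\'c
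\cite[Sections 3--4]{CD} in the study of bilinear embeddings. They proved its
convexity with respect to a pair of elliptic matrices, and
\cite[Section 4.1]{CDKS} extends this to any number of matrices.
Lemma \ref{coercive} below is a real-valued version of that fact, which we prove
in full. Our contribution is the observation that, after the change of unknowns
\eqref{w}, it replaces the whole construction around \eqref{old}. Among the other
ingredients, the test function for the $L^1$-bound comes from
\cite[Lemma 2.2]{FMTY}, Lemma \ref{interp} uses Maz'ya's dyadic truncation (see
\cite{BCLS}), and the step from $L^p$ to $L^\infty$ is the level set argument of
De Giorgi and Stampacchia \cite{Sta}.

\subsection{Structure of the paper}
Section \ref{sec:proofs} proves Theorem \ref{main}, apart from two short
calculations which are carried out in Section \ref{sec:tech}.
Section \ref{sec:example} proves Proposition \ref{example} and is not needed for
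the theorem.

\section{Proofs}\label{sec:proofs}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and omit $dx$. Besides
elementary Sobolev calculus, three classical facts are used.
\begin{enumerate}[label=(S\arabic*),ref=S\arabic*]
\item\label{S1} \emph{Lions' theorem} \cite[Theorem 10.9]{Bre}. For
$f\in L^2(Q_T)$ and $z_0\in L^2(\Omega)$ there is exactly one $z\in W_T$ with
$\pa_tz-\na\cdot(D_i\na z-B_iz)=f$ and $z(0)=z_0$.
\item\label{S2} \emph{The chain rule.} Let $z\in W_T^k$, and let
$H\in C^1(\R^k)$ have globally Lipschitz first derivatives vanishing at $0$. Then
$\pa_iH(z)\in L^2(0,T;H^1_0(\Omega))$, and $\intO H(z)$ is absolutely continuous
with derivative $\sum_i\langle\pa_tz_i,\pa_iH(z)\rangle$. This follows by
mollifying $z$ in time, and it covers all test functions below.
\item\label{S3} \emph{The Faber--Krahn inequality.} For $z\in H^1_0(\Omega)$,
\[
\|z\|_2^2\le C_n\,|\{z\ne0\}|^{2/n}\,\|\na z\|_2^2 .
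\]
It follows from Nash's inequality
$\|z\|_2^{2+4/n}\le C_n\|\na z\|_2^2\|z\|_1^{4/n}$, see \cite{Nash}, and
$\|z\|_1\le|\{z\neq0\}|^{1/2}\|z\|_2$.
\end{enumerate}

\subsection{Truncated systems}
For $R>0$ let $\pi_R$ be the componentwise projection of $\R^m$ onto $[0,R]^m$,
and set $F^R(x,t,u)=F(x,t,\pi_Ru)$.

\begin{lemma}\label{trunc}
For all $R,T>0$, system \eqref{Sys} with $F^R$ in place of $F$ has exactly one
weak solution $u^R$ on $(0,T)$.
\end{lemma}

\begin{proof}
By \eqref{F2} and \eqref{F5}, $0\le F_i(x,t,0)\le K_4$. So by \eqref{F1}, $F^R$
is bounded and globally Lipschitz in $u$, uniformly on $Q_T$. Map
$v\in C([0,T];L^2(\Omega))^m$ to the vector of solutions of \eqref{S1} with
$f=F_i^R(\cdot,\cdot,v)$ and $z_0=u_{i,0}$. Testing \eqref{S1} with $z$ gives
$\frac d{dt}\|z\|_2^2\le C\|z\|_2^2+\|f\|_2^2$. Applied to differences, this shows
that the map is a contraction for the norm $\sup_te^{-\gamma t}\|v(t)\|_2$ when
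$\gamma$ is large. Let $u$ be its unique fixed point. By \eqref{F2},
$F_i^R(x,t,u)\ge0$ where $u_i<0$. Testing with $z=\min\{u_i,0\}$ therefore gives
$\frac d{dt}\|z\|_2^2\le C\|z\|_2^2$. Since $z(0)=0$, we get $u_i\ge0$.
\end{proof}

\subsection{A priori estimates}
In this subsection $u$ is \emph{any} weak solution on $(0,T)$, with bounded
initial data, of a system satisfying \eqref{coef} and \eqref{F2}--\eqref{F5} with
$0\le r<1+2/n$.

\begin{lemma}\label{L1}
Let $Y(t)=\sum_ic_i\|u_i(t)\|_1$ and $\kappa=\max_i(K_1/c_i)$. Then
\[
Y(t)\le e^{\kappa t}Y(0)+K_2|\Omega|\int_0^te^{\kappa s}\,ds,\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
Test the $i$-th equation with $\psi=\min\{u_i/\delta,1\}$, $\delta>0$. We have
\[
(D_i\na u_i-B_iu_i)\cdot\na\psi
\ge\delta^{-1}\mathbf 1_{\{u_i<\delta\}}
\bigl(\lam|\na u_i|^2-\Gamma\delta|\na u_i|\bigr)
\ge-\frac{\Gamma^2\delta}{4\lam}.
\]
Integrating over $(s,t)$ and letting $\delta\to0$, we obtain by dominated
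convergence
\[
\intO u_i(t)-\intO u_i(s)\le\int_s^t\!\!\int_{\{u_i>0\}}F_i
\le\int_s^t\!\!\intO F_i ,
\]
where the last step is \eqref{F2}. By \eqref{F3}, the continuous function $Y$
satisfies $Y'\le\kappa Y+K_2|\Omega|$ in distributions, and the claim follows.
\end{proof}

Now fix positive numbers
\[
\Lambda\ge\Lambda_T,\qquad M\ge\sup_{0\le t\le T}\sum_i\|u_i(t)\|_1 .
\]
For the rest of this subsection, constants depend only on $\Lambda$, $M$, $n$,
$m$, $|\Omega|$, $\lam$, $\Gamma$, $\|u_0\|_\infty$, the parameters in
\eqref{F4}--\eqref{F5}, and the exponent $p$ where there is one. In particular,
\emph{they depend on $T$ only through $\Lambda$ and $M$}.

\medskip
\noindent\textbf{The energy.}
Since $u$ is not yet known to be bounded, we make the powers in \eqref{two}
quadratic above a level $L>0$. No constant will depend on $L$. For $p\ge3$ let
\[
\omega(s)=\min\{s,L\}^{p-2},\qquad
\Phi(s)=\int_0^{|s|}\omega(\sigma)\sigma\,d\sigma,\qquad
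H(w)=\Phi(|w|)+N\sum_i\Phi(w_i),
\]
where $|w|$ is the Euclidean norm. For $w\in\R^m_+$ we write $\rho=|w|$ and
\[
\varphi_i=\pa_iH(w)=\bigl(\omega(\rho)+N\omega(w_i)\bigr)w_i .
\]
The function $H$ is admissible in \eqref{S2}, and
\begin{equation}\label{size}
\tfrac1p\min\{\rho,L\}^p\le H(w)\le(1+N)\,\omega(\rho)\rho^2,\qquad
0\le\varphi_i\le(1+N)\,\omega(\rho)\rho .
\end{equation}
The following two lemmas are proved in Section \ref{sec:tech}.

\begin{lemma}\label{coercive}
Let $N=(4mp^2\Lambda^2/\lam^2)^{p/2}$. For every non-negative
$w\in H^1_0(\Omega)^m$, almost everywhere,
\[
\sum_iD_i\na w_i\cdot\na\varphi_i\ge\frac\lam2\,\omega(\rho)|\na w|^2,\qquad
|\na\varphi_i|\le(1+N)(1+p)\,\omega(\rho)|\na w| .
\]
\end{lemma}

\begin{lemma}\label{interp}
For every non-negative $\rho\in H^1_0(\Omega)$,
\[
\intO\omega(\rho)\rho^{2+2/n}\le4^{p+4}C_n\|\rho\|_1^{2/n}
\intO\omega(\rho)|\na\rho|^2 .
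\]
\end{lemma}

With this value of $N$ we come to the main estimate.

\begin{lemma}\label{Lp}
For every $1\le p<\infty$ we have $\sup_{0\le t\le T}\|u(t)\|_p\le C$.
\end{lemma}

\begin{proof}
We may assume $p\ge3$. Define $w\ge0$ by \eqref{w}. Taking linear combinations of
the equations gives
\[
\pa_tw_i-\na\cdot(D_i\na w_i+E_i)=f_i:=\eps^i\sum_{j\le i}a_{ij}F_j,
\]
where
\[
E_i=\eps^i\sum_{j<i}a_{ij}(D_j-D_i)\na u_j-\eps^i\sum_{j\le i}a_{ij}B_ju_j .
\]
As $A^{-1}$ is lower triangular, $u_j=\sum_{k\le j}(A^{-1})_{jk}\eps^{-k}w_k$, so
that $|\na u_j|\le C\eps^{-j}|\na w|$. Only indices $j<i$ occur in the first sum
in $E_i$. Hence
\[
|E_i|\le C\eps|\na w|+\Gamma\rho
\]
with $C$ independent of $\eps$. Put $\E(t)=\intO H(w(t))$. Testing with
$\varphi_i$, summing over $i$ and using Lemma \ref{coercive}, we find
\[
\E'+\frac\lam2\intO\omega(\rho)|\na w|^2
\le C_0\intO\omega(\rho)\bigl(\eps|\na w|^2+\rho|\na w|\bigr)
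+\sum_i\intO f_i\varphi_i ,
\]
with $C_0$ independent of $\eps$. We now fix $\eps=\min\{1,\lam/(8C_0)\}$. Then
$\rho$ is comparable to $|u|$, and \eqref{F4} gives $f_i\le C(1+\rho^r)$. By
\eqref{size} and Young's inequality,
\[
\E'+\frac\lam4\intO\omega(\rho)|\na w|^2
\le C\intO\omega(\rho)\bigl(\rho+\rho^2+\rho^{r+1}\bigr).
\]
Since $|\na\rho|\le|\na w|$ and $\|\rho\|_1\le CM$, Lemma \ref{interp} shows that
the right-hand side is finite for a.e.\ $t$. Together with \eqref{size} it also
yields, for some $c>0$,
\[
\E'+\E\le\intO\omega(\rho)
\Bigl[C\bigl(\rho+\rho^2+\rho^{r+1}\bigr)-c\rho^{2+2/n}\Bigr].
\]
Because $r+1<2+2/n$, the bracket is negative for large $\rho$. As
$0\le\omega(\rho)\le\rho^{p-2}$, the integrand is bounded above independently of
$L$. Thus $\E'+\E\le C$. Moreover $\E(0)\le(1+N)\|\rho(0)\|_p^p\le C$, and
therefore $\E\le C$ on $[0,T]$. It remains to let $L\to\infty$ in the first
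inequality of \eqref{size}.
\end{proof}

\begin{proposition}\label{Linf}
We have $\sup_{0\le t\le T}\|u_i(t)\|_\infty\le C$ for $i=1,\dots,m$.
\end{proposition}

\begin{proof}
For $k\ge k_0:=\|u_{i,0}\|_\infty$ set
\[
z=(u_i-k)_+,\qquad y(t)=\|z(t)\|_2^2,\qquad
\alpha(k)=\sup_{0\le t\le T}|\{u_i(t)>k\}| .
\]
We claim that $y\le C_1\alpha(k)^{1+1/n}$, with $C_1$ independent of $k$. This is
trivial if $\alpha(k)=0$. Otherwise, test the $i$-th equation with $2z$. Using
Young's inequality and \eqref{F5}, and then H\"older's inequality and
Lemma \ref{Lp} with $p=n(\ell+2)$, we get
\[
y'+\lam\|\na z\|_2^2\le C\int_{\{u_i>k\}}\bigl(1+|u|^{\ell+2}\bigr)
\le C\alpha(k)^{1-1/n}.
\]
By \eqref{S3}, $\|\na z\|_2^2\ge C_n^{-1}\alpha(k)^{-2/n}y$. Since $y(0)=0$, the
claim follows. Chebyshev's inequality now gives
\[
(h-k)^2\alpha(h)\le C_1\alpha(k)^{1+1/n},\qquad h>k\ge k_0 .
\]
Let $k_{j+1}=k_j+2^{-j/(2n)}d$, where $d=(2C_1|\Omega|^{1/n})^{1/2}$. By
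induction $\alpha(k_j)\le2^{-j}|\Omega|$. Hence
$u_i(t)\le\lim_jk_j=k_0+d/(1-2^{-1/(2n)})$ a.e.\ in $\Omega$, for every $t$.
\end{proof}

\subsection{Removing the truncation -- Global existence}
\begin{proof}[Proof of Theorem \ref{main}: existence and uniqueness]
Fix $T$. Since $0\le\pi_Ru\le u$ on $\R^m_+$, the nonlinearity $F^R$ satisfies
\eqref{F2}--\eqref{F5} with the same constants as $F$, except that $K_1$ becomes
$\max\{K_1,0\}$. Lemma \ref{L1} and Proposition \ref{Linf} therefore give
$0\le u_i^R\le C_T$, with $C_T$ independent of $R$. For $R\ge C_T$ the truncation
is inactive, and $u^R$ solves \eqref{Sys} on $(0,T)$.

By the same two results, every weak solution of \eqref{Sys} on $(0,T)$ is
bounded. Any two of them thus solve the same truncated system for large $R$, and
they coincide by Lemma \ref{trunc}. In particular, the solutions obtained for
different $T$ fit together to form a global one.
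\end{proof}

\subsection{Uniform-in-time estimates}
\begin{proof}[Proof of Theorem \ref{main}: the bound \eqref{unif}]
If $K_1<0$ or $K_1=K_2=0$, then $\kappa<0$ or $\kappa=K_2=0$ in Lemma \ref{L1}.
So $M$ can be chosen independent of $T$. By hypothesis, so can $\Lambda$. The
constant in Proposition \ref{Linf} is then independent of $T$.
\end{proof}

\section{An example with diffusion unbounded in time}\label{sec:example}
In the example, $u_2$ is a concentrating Aubin--Talenti bubble. It is fed by
$u_1$, which diffuses ever faster near the origin.

\begin{proof}[Proof of Proposition \ref{example}]
Let $\beta\ge1$, to be fixed below, and put
\[
\mu=\beta^{-1}e^{-\beta t},\qquad s=|x|^2+\mu^2,\qquad G=|x|^{-2}-1 .
\]
Note that $\mu\le\beta\mu\le1$ and that $G$ is harmonic in $\R^4\setminus\{0\}$.
Take a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le\frac14$ and to
$0$ for $|x|\ge\frac12$. Set $B_1=B_2=0$ and
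\begin{align*}
v_1&=\mu\bigl[\chi(1+2|x|^2)+(1-\chi)G\bigr],& D_1&=(1-\chi+\chi s^{-2})I,\\
v_2&=\mu\bigl[\chi s^{-1}+(1-\chi)G\bigr],& D_2&=I .
\end{align*}
Then \eqref{coef} holds with $\lam=\frac14$. The $v_i$ are smooth, positive in
$\Omega$ and zero on $\pa\Omega$. We examine
$g_i:=\pa_tv_i+\beta v_i-\na\cdot(D_i\na v_i)$ in three regions.
\begin{itemize}
\item For $|x|\le\frac14$, the identity $\na\cdot(s^{-2}x)=4\mu^2s^{-3}$ gives
$g_1=-16v_2^3$ and $g_2=8v_2^3+2\beta\mu v_2^2$. In particular
$g_1+g_2\le2v_2^2-8v_2^3\le v_2$.
\item For $\frac14\le|x|\le\frac12$ we have $\frac1{16}\le s\le\frac54$. Hence
$v_2\ge\frac45\mu$ and $|g_i|\le C\mu$, where $C$ depends only on $\chi$.
\item For $|x|\ge\frac12$ we have $g_1=g_2=0$.
\end{itemize}
So there is $C_*>0$, independent of $\beta$ and $t$, such that
\[
g_1\le C_*,\qquad g_2\le C_*(1+v_2^3),\qquad g_1+g_2\le C_*v_2 .
\]
Choose $\beta=C_*+1$ and define
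\[
F_i(x,t,u)=\sigma^3g_i-\beta u_i,\qquad
\sigma=\min\{1,\,|u_1|/v_1,\,|u_2|/v_2\}.
\]
Condition \eqref{F1} holds because, for $|x|\le\frac12$ and $t\le T$, the $g_i$
are bounded and the $v_i$ are bounded away from zero. Condition \eqref{F2} holds
because $\sigma=0$ if some $u_i=0$. On $\R^2_+$ we have $\sigma v_2\le u_2$, so
\[
F_1\le C_*,\qquad F_2\le C_*(1+u_2^3),\qquad F_1+F_2\le-(u_1+u_2).
\]
This gives \eqref{F3}--\eqref{F5} with $r=1$ and $\ell=3$. Finally, $\sigma=1$
when $u=v$. Thus $v$ is the solution with $u_0=v(\cdot,0)$, and
$v_2(0,t)=1/\mu\to\infty$.
\end{proof}

\section{Two technical lemmas}\label{sec:tech}
Both proofs rest on the following properties of the Lipschitz, non-decreasing
function $\omega$, with the convention $\omega'(L)=0$:
\begin{equation}\label{omega}
0\le s\,\omega'(s)\le p\,\omega(s),\qquad
\omega(\tau s)\ge\tau^p\omega(s)\qquad(s>0,\ 0\le\tau\le1).
\end{equation}

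\begin{proof}[Proof of Lemma \ref{coercive}]
All gradients vanish a.e.\ on $\{\rho=0\}$. Elsewhere let
$\tau_i=w_i/\rho\in[0,1]$. By the product rule,
\[
\na\varphi_i=\bigl[\omega(\rho)+N\omega(w_i)+Nw_i\omega'(w_i)\bigr]\na w_i
+w_i\,\omega'(\rho)\na\rho .
\]
By \eqref{omega}, the bracket lies between $(1+N\tau_i^p)\omega(\rho)$ and
$(1+N+Np)\omega(\rho)$, and the last term has norm at most
$p\tau_i\omega(\rho)|\na w|$. This gives the bound on $|\na\varphi_i|$. With
$b=mp^2\Lambda^2/\lam^2$ and Young's inequality, it also gives
\begin{align*}
D_i\na w_i\cdot\na\varphi_i
&\ge\omega(\rho)\Bigl[\lam(1+N\tau_i^p)|\na w_i|^2
 -p\Lambda\tau_i|\na w_i||\na w|\Bigr]\\
&\ge\lam\,\omega(\rho)\Bigl[(1+N\tau_i^p-b\tau_i^2)|\na w_i|^2
 -\frac1{4m}|\na w|^2\Bigr].
\end{align*}
Either $b\tau_i^2\le\frac14$, or else
$N\tau_i^p=(4b\tau_i^2)^{p/2}\ge b\tau_i^2$. In both cases
$1+N\tau_i^p-b\tau_i^2\ge\frac34$. Summing over $i$ completes the proof.
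\end{proof}

\begin{proof}[Proof of Lemma \ref{interp}]
For $k>0$ apply \eqref{S3} to $z=\min\{(\rho-k)_+,k\}$. Since
$|\{z\ne0\}|\le\|\rho\|_1/k$, we obtain
\[
k^{2+2/n}\,|\{\rho\ge2k\}|\le C_n\|\rho\|_1^{2/n}
\int_{\{k<\rho<2k\}}|\na\rho|^2 .
\]
On $\{2k\le\rho<4k\}$ we have
$\omega(\rho)\rho^{2+2/n}\le4^{p+4}\omega(k)k^{2+2/n}$ by \eqref{omega}, while
$\omega(k)\le\omega(\rho)$ on $\{\rho>k\}$. Therefore
\[
\int_{\{2k\le\rho<4k\}}\omega(\rho)\rho^{2+2/n}
\le4^{p+4}C_n\|\rho\|_1^{2/n}\int_{\{k<\rho<2k\}}\omega(\rho)|\na\rho|^2 .
\]
Now sum over $k=2^j$, $j\in\mathbb Z$.
\end{proof}

\end{document}
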